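\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Stable single-brane worlds\\ with compact extra dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider five-dimensional gravity with any number of scalar fields, arbitrary potentials and a single brane in a compact extra dimension. We find a necessary and sufficient condition for linear stability. A warp factor $e^{-A}$ occurs in a stable model if and only if $A''>0$ everywhere in the bulk, which requires an orbifold-odd scalar. If the background traces a simple curve in field space, linear stability implies that the energy is non-negative in the full nonlinear theory, as long as the scalars stay near their background values. A model with quadratic potentials solves the hierarchy problem, has a TeV mass gap, and has non-negative energy for perturbations of any size. Without orbifold symmetry, every model of this class has perturbations of negative energy.
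\end{abstract}

\section{Introduction}

A warped extra dimension can explain the weakness of four-dimensional gravity. The Randall--Sundrum model \cite{RS} achieves this with two branes, whose separation can be fixed by a bulk scalar field \cite{GW,DFGK}. Smolyakov and Volobuev \cite{SV} showed that one brane suffices both to generate the hierarchy and to fix the size of the extra dimension. Their solution is unstable, however: they found numerically a tachyon with a mass of the order of the Planck mass. They left open the role of nonlinear effects and the theory without orbifold symmetry.

The tachyon agrees with a theorem of Lesgourgues and Sorbo \cite{LS}, by which every single-brane model with one orbifold-even scalar is unstable. For one scalar, stability criteria are also known for two branes \cite{LS} and for many branes \cite{Ol}. For several scalars the perturbation equations were derived in \cite{TTW,AG}. The general stability problem was left open in \cite{TTW}, while \cite{AG} gave sufficient conditions for potentials generated by a superpotential.

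It is also known that an odd scalar can replace a positive tension brane. Aybat and George \cite{AG} used this idea to obtain stable models that end on a curvature singularity. Medina and Pont\'on \cite{MP} used it on an interval with two boundaries, and the bulk solution in our explicit example is theirs.

Here we solve the linear stability problem for any number of canonical scalars and arbitrary potentials. The criterion extends the theorem of \cite{LS} to any number of even fields and identifies all the models that escape it. It applies to two-brane models as well. We then go beyond the linear approximation. Spinor proofs of positivity of energy \cite{Wi,BT} have been applied to domain walls \cite{FNSS} and to supersymmetric orbifold branes \cite{LSS}, starting from a given superpotential. We show that linear stability itself provides a suitable superpotential near the background. All the results are analytic.

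Section~2 describes the class of models and an example. In Section~3 the linearized equations are reduced to a regular variational problem. Sections~4 and~5 treat the tensor and scalar modes. Section~6 deals with the nonlinear theory, and Section~7 with the theory on the circle. Two technical steps are given in the Appendix.

\section{The model}

Let the extra coordinate be $x^4=y\in[-L,L]$, with the end points identified and the brane at $y=L$. We take the action of \cite{SV} with $N$ scalar fields, $\phi\in\mathbb R^N$:
\begin{equation}\label{action}
S=\int d^4x\int_{-L}^Ldy\sqrt{-g}\Big[2M^3R-\tfrac12(\partial\phi)^2-V(\phi)\Big]
-\int_{y=L}d^4x\sqrt{-\tilde g}\,\lambda(\phi).
\end{equation}
The signature is $(-,+,+,+,+)$ and the potentials are smooth. We put $\kappa=1/(12M^3)$. A prime means $\partial_y$, and $V_\phi$, $V_{\phi\phi}$ denote the gradient and the Hessian.

Let $Z$ be a diagonal matrix with entries $\pm1$ such that $V(Z\phi)=V(\phi)$, and let $E_\pm$ be its eigenspaces. The scalars are glued by $\phi(x,-L)=Z\phi(x,L)$, so some of them may be antiperiodic. The argument of $\lambda$ is $\phi(x,L)$. Until Section~7 we impose the usual orbifold conditions on the metric, together with
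\begin{equation}
\phi(x,-y)=Z\phi(x,y).
\end{equation}
As in \cite{SV}, where $N=1$ and $Z=1$, the plane $y=0$ is empty: no action is localized there and all the fields are smooth across it.

For the background $ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$, $\phi=\phi(y)$, the equations on $[0,L]$ are
\begin{gather}
A''=\kappa\phi'^2,\qquad A'^2=\tfrac\kappa2\big(\tfrac12\phi'^2-V\big),\qquad
\phi''-4A'\phi'=V_\phi,\label{bg}\\
A'(0)=0,\quad \phi(0)\in E_+,\quad \phi'(0)\in E_-,\quad
2A'(L)=-\kappa\lambda,\quad 2\phi'(L)=-\lambda_\phi .\label{bgbc}
\end{gather}
We set $A(L)=0$, so that masses are measured on the brane. The brane is assumed to have nonzero tension, which means that $\phi$ is not constant. Differentiating the last equation in (\ref{bg}) gives
\begin{equation}\label{U}
e^{4A}(e^{-4A}\phi'')'=U\phi',\qquad U=V_{\phi\phi}+4\kappa\,\phi'\otimes\phi' .
\end{equation}
By the uniqueness theorem for this linear equation, $\phi'$ and $\phi''$ never vanish at the same point.

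Every smooth even function $A$ with $A''>0$ on $[-L,L]$ can be realized with $N=1$ and $Z=-1$. Indeed, put $\phi(y)=\int_0^y\sqrt{A''/\kappa}\,dy$ and define an odd function $W$ by $W(\phi(y))=2A'(y)/\kappa$, so that $W_\phi=2\phi'$. Following \cite{DFGK}, choose
\begin{equation}\label{family}
V=\tfrac18W_\phi^2-\tfrac\kappa2W^2,\qquad
\lambda=-W+\beta^2(\phi-\phi_0)^2,\qquad \phi_0=\phi(L).
\end{equation}
Then (\ref{bg}) and (\ref{bgbc}) hold. The simplest example is
\begin{equation}\label{example}
W=2\gamma\phi,\quad V=\tfrac12\gamma^2-2\kappa\gamma^2\phi^2,\quad
\phi=\gamma y,\quad A=\tfrac12\kappa\gamma^2(y^2-L^2),
\end{equation}
with the size fixed at $L=\phi_0/\gamma$. This is the bulk solution of \cite{MP}, with the two ends identified into one brane.

\section{Linearized gravity}

The scalar equation used in \cite{SV} is singular where $\phi'=0$, and the equation for the Mukhanov variable \cite{LS} is singular where $A'=0$. We need a formulation that is regular at both kinds of points.

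Keeping the brane at $y=L$ and setting $g_{\mu4}=0$, we write the scalars as $\phi(y)+f(x,y)$ and the metric as
\begin{equation}
ds^2=e^{-2A}\big[(1-2F)\eta_{\mu\nu}+b_{\mu\nu}\big]dx^\mu dx^\nu+(1+4F)dy^2 .
\end{equation}
As in \cite{BMSV}, we impose the gauge condition
\begin{equation}\label{con}
F'-2A'F-\kappa\,\phi'\cdot f=0 .
\end{equation}
A shift of $y$ by a function $\xi$ that vanishes at $0$ and $L$ gives $\delta F=-\xi'/2$ and $\delta f=-\phi'\xi$. It changes the left-hand side of (\ref{con}) by $\frac12e^{2A}\mathcal L\xi$, where
\begin{equation}
\mathcal L\xi=-(e^{-2A}\xi')'+2A''e^{-2A}\xi .
\end{equation}
Since $A''\ge0$, the operator $\mathcal L$ with Dirichlet conditions is invertible. The gauge therefore exists for any $N$.

In this gauge $F$ and $f$ drop out of the $\mu\nu$ and $\mu4$ Einstein equations, and the boundary conditions on the metric become $b'_{\mu\nu}=0$. Let $b=\eta^{\mu\nu}b_{\mu\nu}$. The $\mu4$ equation says that $\partial^\nu b_{\mu\nu}-\partial_\mu b$ is independent of $y$. The trace of the $\mu\nu$ equation reads
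$$\tfrac32(e^{-4A}b')'=e^{-2A}(\partial^\mu\partial^\nu b_{\mu\nu}-\Box b),$$
and integration over $y$ shows that both sides vanish. A four-dimensional gauge transformation then makes $b_{\mu\nu}$ transverse and traceless. Its profiles $\omega(y)$ of mass $m$ obey
\begin{equation}\label{tensor}
-(e^{-4A}\omega')'=m^2e^{-2A}\omega,\qquad\omega'(0)=\omega'(L)=0 .
\end{equation}

The remaining equations are Eqs.~(5.3) and (5.4) of \cite{AG}, with $M^3$ replaced by $2M^3$. For a mode of mass $\mu$, we use (\ref{con}) and the notation $P=f'-2F\phi'$ to write them as
\begin{align}
R_F&\equiv\kappa(\phi''\cdot f-\phi'\cdot P)-\mu^2e^{2A}F=0,\label{RF}\\
R_f&\equiv-e^{4A}(e^{-4A}P)'+Uf+2F\phi''-\mu^2e^{2A}f=0 .\label{Rf}
\end{align}
The parities and the scalar junction condition give
\begin{equation}\label{bc}
f(0)\in E_+,\qquad P(0)\in E_-,\qquad 2P(L)+\lambda_{\phi\phi}f(L)=0 .
\end{equation}
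By (\ref{U}), every pair $(F,f)$ obeying (\ref{con}) satisfies the identity
\begin{equation}\label{bianchi}
(e^{-4A}R_F)'=\kappa e^{-4A}\phi'\cdot R_f .
\end{equation}

Let $\mathcal H$ be the space of pairs $X=(F,f)$ on $[0,L]$ that have square integrable first derivatives and obey (\ref{con}) and $f(0)\in E_+$. On this space we define
\begin{align}
T[X]&=\int_0^Le^{-2A}\Big(f^2+\frac2\kappa F^2\Big)dy,\\
Q[X]&=\int_0^Le^{-4A}\big(P^2+f\cdot Uf+4F\phi''\cdot f\big)dy
+\tfrac12f\cdot\lambda_{\phi\phi}f\big|_L .\label{Q}
\end{align}
The positive form $T$ is the coefficient of the four-dimensional kinetic term, as in \cite{BMSV}. For the associated bilinear forms, integration by parts gives
\begin{multline}\label{green}
(Q-\mu^2T)[\tilde X,X]=\int_0^Le^{-4A}\Big(\tilde f\cdot R_f+\frac2\kappa\tilde FR_F\Big)dy\\
+\big[e^{-4A}\tilde f\cdot P\big]_0^L+\tfrac12\tilde f\cdot\lambda_{\phi\phi}f\big|_L .
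\end{multline}
Every mode is therefore a stationary point of $Q-\mu^2T$ on $\mathcal H$.

The converse needs a proof, because the variations are constrained. Let $X$ be stationary and put $\zeta(y)=\int_y^Le^{-2A}R_F\,dy$. The independent variations are $\tilde F(0)$ and $\tilde f$, since $(e^{-2A}\tilde F)'=\kappa e^{-2A}\phi'\cdot\tilde f$. The first gives $\zeta(0)=0$. The second gives $R_f=-2e^{2A}\phi'\zeta$, which makes $X$ smooth, together with the conditions (\ref{bc}). Identity (\ref{bianchi}) now becomes $\mathcal L\zeta=0$. As $\zeta$ vanishes at both ends, $\zeta=0$, and so $R_F=0$ and $R_f=0$.

The form $Q$ is closed and bounded below with respect to $T$, and the embedding of $\mathcal H$ in the space of square integrable pairs is compact. Thus the scalar modes are complete, their spectrum is real and discrete, and the values $\mu^2$ are the min-max values of $Q/T$ on $\mathcal H$.

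\section{Tensor modes and the hierarchy problem}

Equation (\ref{tensor}) has one massless mode, $\omega=\mathrm{const}$, and no tachyons. In the normalization of \cite{SV} the Planck mass on the brane is
\begin{equation}
M_{Pl}^2=M^3\ell,\qquad \ell=\int_{-L}^Le^{-2A}dy .
\end{equation}

For a massive mode, the function $z=e^{-4A}\omega'$ vanishes at both ends and obeys $-(e^{2A}z')'=m^2e^{4A}z$. Since $A$ does not decrease on $[0,L]$, the Cauchy--Schwarz inequality gives
$$z(y)^2\le(L-y)e^{-2A(y)}\int_0^Le^{2A}z'^2dy
=m^2(L-y)e^{-2A(y)}\int_0^Le^{4A}z^2dy .$$
Multiplying by $e^{4A}$ and integrating, we get $m^{-2}\le\int_0^L(L-y)e^{2A}dy$. By convexity, $A(y)\le-|A(0)|(L-y)/L$. Hence every massive tensor mode satisfies
\begin{equation}\label{tgap}
m\ge\frac{2|A(0)|}{L}.
\end{equation}
For the parameters of \cite{SV}, where masses of order $1/L$ were expected, this gives $m\ge72/L$.

Let $k=A'(L)$. In example (\ref{example}) we have $k=\kappa\gamma^2L$ and
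\begin{equation}
m\ge k,\qquad M_{Pl}^2=\frac{M^3}{k}\sqrt{\pi kL}\;e^{kL}\,\mathrm{erf}\sqrt{kL}.
\end{equation}
For $k=M=10$~TeV, the value $M_{Pl}=10^{19}$~GeV is reached at $kL\approx66.4$. This corresponds to $\gamma\approx0.43M^{5/2}$ and $\phi_0\approx28M^{3/2}$, so the hierarchy arises from moderate values of the parameters.

\section{Scalar sector and stability}

We call a background \emph{stable} if all its scalar modes have $\mu^2>0$, that is, if $Q$ is positive definite.

Let us first suppose that the vector $\phi'$ vanishes at a point $y_0$. If $\mathcal Ls=0$, the pair $(F,f)=(s'/2,\phi's)$ has $P=\phi''s$ and solves (\ref{con}), (\ref{RF}) and (\ref{Rf}) with $\mu=0$. Denote by $X_0$ and $X_L$ the pairs built from the two independent solutions
\begin{equation}
s_0=2e^{2A}\int_0^ye^{-2A}dy,\qquad s_L=2e^{2A}\int_y^Le^{-2A}dy .
\end{equation}
For these pairs, the integral in (\ref{Q}) over any interval equals the increment of $e^{-4A}f\cdot P$. Note also that if there are no tachyons, any $X\in\mathcal H$ with $Q[X]=0$ minimizes $Q$. It must then be smooth and obey (\ref{bc}).

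If $y_0=0$, then $X_L\in\mathcal H$ and $Q[X_L]=0$, because $f$ vanishes at both ends. But $P(0)=\phi''(0)s_L(0)$ is a nonzero vector of $E_+$, which violates (\ref{bc}). Hence there is a tachyon.

If $0<y_0<L$, take $X=c_0X_0$ for $y<y_0$ and $X=c_LX_L$ for $y>y_0$. Choose the constants, not both zero, so that $c_0s_0'=c_Ls_L'$ at $y_0$. Then $F$ is continuous and $f$ vanishes at $0$, $y_0$ and $L$, so $X\in\mathcal H$ and $Q[X]=0$. Continuity of $P$ would also require $c_0s_0=c_Ls_L$ at $y_0$, which is impossible for independent solutions. Again there is a tachyon.

If $y_0=L$, then $Q[X_0]=0$, so there is a tachyon or a massless scalar.

Thus \emph{a stable background has $\phi'\ne0$ on all of $[0,L]$}. For $Z=1$, conditions (\ref{bgbc}) force $\phi'(0)=0$. Therefore \emph{a single-brane model with any number of even scalars has a tachyon}.

Now let $\phi'\neq0$ everywhere. We split the perturbation along and across the background trajectory, as is done in multi-field inflation \cite{GWBM}:
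$$f=\phi's+u,\qquad u\cdot\phi'=0 .$$
The condition $f(0)\in E_+$ means that $s(0)=0$ and $u(0)\in E_+$. Let $\Pi$ be the projector orthogonal to $\phi'$, and put
\begin{equation}
Du=\Pi u',\qquad
\mathcal M=\Pi\Big(V_{\phi\phi}-\frac{3\,\phi''\otimes\phi''}{\phi'^2}\Big)\Pi,\qquad
\rho=s'-2F-\frac{2\,\phi''\cdot u}{\phi'^2}.
\end{equation}
We have $P=\phi''s+\phi'(s'-2F)+u'$ and $\phi'\cdot u'=-\phi''\cdot u$. Expanding the squares and using (\ref{U}), we find
\begin{multline}\label{point}
P^2+f\cdot Uf+4F\phi''\cdot f=\phi'^2\rho^2+(Du)^2+u\cdot\mathcal Mu\\
+e^{4A}\big[e^{-4A}(s^2\phi'\cdot\phi''+2s\,\phi''\cdot u)\big]' .
\end{multline}
Introduce the quantities on the brane
$$\sigma=s(L),\qquad v=\big(\phi''+\tfrac12\lambda_{\phi\phi}\phi'\big)\big|_L,\qquad B=v\cdot\phi'(L).$$
Then $Q=\int_0^Le^{-4A}\phi'^2\rho^2dy+q[u,\sigma]$, where
\begin{equation}\label{q}
q=\int_0^Le^{-4A}\big((Du)^2+u\cdot\mathcal Mu\big)dy
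+\big(B\sigma^2+2\sigma\,v\cdot u+\tfrac12u\cdot\lambda_{\phi\phi}u\big)\big|_L .
\end{equation}

The variables $\rho$, $u$ and $\sigma$ are independent. Indeed, once they are given, $s$ and $F$ must solve
$$s'=2F+\rho+\frac{2\,\phi''\cdot u}{\phi'^2},\qquad F'=2A'F+A''s,\qquad s(0)=0,\quad s(L)=\sigma .$$
The homogeneous problem is $\mathcal Ls=0$ with Dirichlet conditions, so there is exactly one solution. Consequently $Q$ and $q$ have the same numbers of negative and of zero eigenvalues.

If $B=0$, then $q[0,\sigma]=0$ and the background is not stable. If $B\ne0$, we complete the square in $\sigma$. What remains is the quadratic form of a regular Sturm--Liouville problem with $N-1$ components and no metric perturbations:
\begin{equation}\label{SL}
\begin{gathered}
-e^{4A}D(e^{-4A}Du)+\mathcal Mu=\Lambda u,\qquad u(0)\in E_+,\quad Du(0)\in E_-,\\
Du+\Pi\Big(\tfrac12\lambda_{\phi\phi}-\frac{v\otimes v}{B}\Big)u=0\quad\text{at }y=L .
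\end{gathered}
\end{equation}
We have obtained the following criterion.

\emph{A background is stable if and only if $\phi'\neq0$ on $[0,L]$, $B>0$, and all eigenvalues of (\ref{SL}) are positive. Whenever $\phi'\neq0$ on $[0,L]$ and $B\ne0$, the number of tachyons equals the number of negative eigenvalues of (\ref{SL}), plus one if $B<0$.}

Individual components of $\phi'$ may vanish; only the whole vector may not. The same proof covers two-brane models. A brane at $y=0$ with potential $\lambda_0$ leaves $f(0)$ free and adds $\frac12e^{-4A}f\cdot\lambda_{0,\phi\phi}f|_0$ to $Q$. The form $q$ then acquires the variable $s(0)$ and a second boundary term like that in (\ref{q}), with the weight $e^{-4A(0)}$ and with $v_0=-\phi''+\frac12\lambda_{0,\phi\phi}\phi'$. Stability is again equivalent to $\phi'\ne0$ and $q>0$. For $N=1$ this reproduces the two-brane criterion of \cite{LS}.

For the family (\ref{family}) there is no transverse field, and $B=\beta^2\phi'(L)^2>0$. All these models are stable. Since $A''=\kappa\phi'^2$, we conclude that \emph{a smooth even function $A$ occurs in a stable single-brane model if and only if $A''>0$ on $[0,L]$}.

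The model of \cite{SV} has $\phi\propto y^2$ and violates this condition only at $y=0$. On the subspace $f(0)=0$, integrate (\ref{point}) from $y=\delta$. The extra boundary term $-e^{-4A}f(\delta)^2/\delta$ tends to zero with $\delta$, because $f(\delta)^2\le\delta\int_0^\delta f'^2dy$. So $Q\ge0$ on a subspace of codimension one. That model therefore has exactly one tachyon, as the numerical analysis of \cite{SV} indicated.

Let us now bound the lowest scalar mass $\mu_1$ in the family (\ref{family}). Here (\ref{Rf}) follows from (\ref{RF}) by (\ref{bianchi}). In terms of $g=e^{-2A}F$, the problem takes the form known from \cite{BMSV}:
$$-\Big(\frac{e^{2A}}{A''}g'\Big)'+2e^{2A}g=\mu^2\frac{e^{4A}}{A''}g,\qquad g'(0)=0,\quad\beta^2g'(L)=\mu^2g(L).$$
It follows that
\begin{gather*}
\frac1{\mu_1^2}=\max_g\frac1{I[g]}\Big(\int_0^L\frac{e^{4A}}{A''}g^2dy+\frac{g(L)^2}{\beta^2A''(L)}\Big),\\
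I[g]=\int_0^Le^{2A}\Big(\frac{g'^2}{A''}+2g^2\Big)dy .
\end{gather*}
The first term in the bracket lies between $0$ and $I[g]\max(e^{2A}/2A'')$. To treat the second, take $g_0=e^{-2A}s_0'/2$. It satisfies $I[g_0,g]=\ell g(L)$ for all $g$, and $g_0(L)=1+k\ell$. The Cauchy--Schwarz inequality then gives $\max g(L)^2/I[g]=k+1/\ell$. Thus
\begin{equation}\label{sgap}
\frac{k+1/\ell}{\beta^2A''(L)}\le\frac1{\mu_1^2}\le
\frac{k+1/\ell}{\beta^2A''(L)}+\max_{[0,L]}\frac{e^{2A}}{2A''}.
\end{equation}
In example (\ref{example}) we have $A''=k/L$, and the maximum equals $L/2k$. With the parameters of Section~4 and $\beta^2=M$, the mass $\mu_1$ lies between $1.0$ and $1.23$~TeV, while the massive gravitons are no lighter than $10$~TeV.

\section{Nonlinear effects and positivity of energy}

Consider a stable background whose trajectory $\mathcal C=\phi([0,L])$ has no self-intersections. We first construct a smooth function $W$ near $\mathcal C$ such that $W=2A'/\kappa$ and $W_\phi=2\phi'$ on $\mathcal C$, and
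\begin{equation}\label{W}
\begin{gathered}
\Delta\equiv V-\tfrac18W_\phi^2+\tfrac\kappa2W^2\ge0\quad\text{near }\mathcal C,\\
\lambda+W\ge0\quad\text{near }\phi(L),\qquad
W=0\quad\text{on }E_+\text{ near }\phi(0).
\end{gathered}
\end{equation}
Related weak and local superpotentials were used for anti-de Sitter vacua in \cite{EN}.

Let $\Pi_-$ be the projector onto $E_-$. For small $\delta>0$ and large $c$, the form
$$\tilde q=q-\delta\int_0^Le^{-4A}u^2dy+c\,e^{-4A(0)}\big(\Pi_-u(0)\big)^2$$
is positive definite with no condition on $u(0)$. Otherwise there would be a sequence with $\delta\to0$, $c\to\infty$, $\int u^2dy+\sigma^2=1$ and $\tilde q\le0$. The integrals $\int(Du)^2dy$ would be bounded along it. A subsequence would then converge uniformly to a nonzero pair with $u(0)\in E_+$ and $q\le0$, contradicting stability.

We now use Jacobi's construction from the calculus of variations. In a frame normal to $\phi'$ and parallel with respect to $D$, solve the matrix equation
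$$e^{4A}D(e^{-4A}DY)=(\mathcal M-\delta)Y,\qquad Y(0)=1,\qquad DY(0)=c\,\Pi_- .$$
If $Y(y_1)a=0$ for some $a\ne0$, the function $u=Ya$, continued by zero beyond $y_1$, would give $\tilde q[u,0]=0$. So $Y$ is invertible on $[0,L]$. The matrix $w=(DY)Y^{-1}$ obeys
\begin{equation}\label{ric}
Dw+w^2-4A'w=\mathcal M-\delta,\qquad w(0)=c\,\Pi_-,
\end{equation}
and is therefore symmetric. Continue the bulk solution and $w$ slightly beyond $0$ and $L$. In a tube around $\mathcal C$, define
\begin{equation}
W(\phi(y)+u)=\frac2\kappa A'(y)+u\cdot w(y)u,\qquad u\cdot\phi'(y)=0 .
\end{equation}
This function has the required value and gradient on $\mathcal C$, and it vanishes on $E_+$ near $\phi(0)$.

Write its Hessian on $\mathcal C$ as $2\hat w$, so that $\hat w\phi'=\phi''$ and $\Pi\hat w\Pi=w$. By (\ref{bg}), $\Delta$ and its gradient vanish on $\mathcal C$. Its Hessian there is $U-\hat w'-\hat w^2+4A'\hat w$. For a normal vector $u$,
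$$u\cdot\hat w'u=u\cdot(Dw)u+\frac{2(\phi''\cdot u)^2}{\phi'^2},\qquad
u\cdot\hat w^2u=(wu)^2+\frac{(\phi''\cdot u)^2}{\phi'^2}.$$
Equation (\ref{ric}) then gives $u\cdot\Delta_{\phi\phi}u=\delta u^2$, so $\Delta\ge0$ in a thin enough tube.

By (\ref{bgbc}), $\lambda+W$ and its gradient vanish at $\phi(L)$. Half of its Hessian, evaluated on $\phi'\sigma+u$, equals $\tilde q[Y(y)Y(L)^{-1}u,\sigma]$, as integration by parts shows. This is positive, and (\ref{W}) is proved.

Let us turn to smooth initial data $(g_{ij},K_{ij},\phi,\pi)$ that satisfy the exact Einstein constraints. Here $K_{ij}$ is the extrinsic curvature and $\pi$ is the derivative of $\phi$ along the timelike unit normal. The data are given on a connected four-dimensional spin manifold $\Sigma$, which is the union of a compact set and an end $\{r=|\mathbf x|>r_0\}\times[0,L]$.

Each boundary component is either a brane or an empty fixed plane, and $\Sigma$ meets it orthogonally. Let $n$ be the outer normal and $H=\mathrm{div}\,n$ the mean curvature. The junction conditions give $K_{an}=0$ for tangent directions $a$, and
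\begin{equation}\label{H}
H=\tfrac32\kappa\lambda(\phi)\ \text{ on a brane},\qquad H=0,\ \ \phi\in E_+\ \text{ on an empty plane}.
\end{equation}

The only massless field is the four-dimensional graviton. Accordingly, we assume that in the end
$$g_{ij}dx^idx^j=e^{-2A}\chi_{ab}(\mathbf x)dx^adx^b+dy^2,\qquad\phi=\phi(y),$$
up to terms that are $O(r^{-3})$ together with their first derivatives. We take $\chi_{ab}-\delta_{ab}=O(r^{-1})$, while $\partial\chi$, $K_{ij}$ and $\pi$ are $O(r^{-2})$. The energy, assumed to exist, is the ADM energy of $\chi$:
\begin{equation}
\mathcal E=2M_{Pl}^2\lim_{r\to\infty}\oint(\partial_b\chi_{ab}-\partial_a\chi_{bb})\,dS^a .
\end{equation}
Finally, we assume that the values of $\phi$ in the bulk, on the branes and on the empty planes lie in the respective regions where (\ref{W}) holds.

Take $4\times4$ Dirac matrices with Hermitian $\Gamma^i$ and anti-Hermitian $\Gamma^0$. Following \cite{Wi,BT}, put
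$$\hat\nabla_i=\nabla^{(5)}_i+\tfrac\kappa4W\Gamma_i,\qquad\mathcal S=\Gamma^i\hat\nabla_i,$$
where $\nabla^{(5)}$ is the space-time spinor derivative along $\Sigma$. We call a spinor admissible if $\Gamma_n\epsilon=\epsilon$ on the branes and $\Gamma_n\epsilon=-\epsilon$ on the empty planes. Define its flux by
$$\Phi_R=-\oint_{r=R}\mathrm{Re}\langle\epsilon,\Gamma^{ij}\hat\nabla_j\epsilon\rangle\,dS_i .$$
As shown in the Appendix, an admissible spinor satisfies
\begin{multline}\label{witten}
\Phi_R=\int\Big(|\hat\nabla\epsilon|^2-|\mathcal S\epsilon|^2
+\tfrac{3\kappa}4\big|(\Gamma^M\partial_M\phi-\tfrac12W_\phi)\epsilon\big|^2
+\tfrac{3\kappa}2\Delta|\epsilon|^2\Big)\\
+\tfrac{3\kappa}4\int_{\rm branes}(\lambda+W)|\epsilon|^2 .
\end{multline}
The integrals run over the region enclosed by $r=R$, and a sum over the scalars is implied. By (\ref{W}), $\Phi_R\ge-\int_\Sigma|\mathcal S\epsilon|^2$.

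In the end, choose an asymptotically Cartesian orthonormal frame with $e_4$ normal to the surfaces $y=\mathrm{const}$. Apart from terms linear in $K_{ij}$ and terms of order $r^{-3}$,
\begin{equation}\label{asy}
\hat\nabla_a=e^A\nabla^\chi_a+\tfrac12A'\Gamma_a(1-\Gamma_4),\qquad
\hat\nabla_4=\partial_y+\tfrac12A'\Gamma_4 .
\end{equation}
Let $\epsilon=e^{-A/2}\epsilon_0$ at large $r$, where $\epsilon_0$ is a constant unit spinor with $\Gamma_4\epsilon_0=\epsilon_0$, and cut it off smoothly inside. This spinor is admissible, and $\mathcal S\epsilon=O(r^{-2})$ is square integrable.

We prove in the Appendix that $\mathcal S$ maps admissible spinors of compact support onto a dense subspace of $L^2(\Sigma)$. By adding such a spinor we can make $\int|\mathcal S\epsilon|^2$ arbitrarily small without changing the flux at infinity. Hence $\liminf\Phi_R\ge0$.

It remains to sum the fluxes for two orthonormal choices of $\epsilon_0$. The terms with $K_{ij}$ cancel, since they are proportional to $\mathrm{tr}\,(1+\Gamma_4)\Gamma^i\Gamma^0=0$. By (\ref{asy}), the rest of each flux is $\int_0^Le^{-2A}dy$ times the three-dimensional Witten flux $\frac14\oint(\partial_b\chi_{ab}-\partial_a\chi_{bb})dS^a$. The sum tends to $\mathcal E/(8M^3)$, and so
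\begin{equation}
\mathcal E\ge0 .
\end{equation}

Thus \emph{a stable background with a simple trajectory has non-negative energy for all such initial data in which $\phi$ stays near $\mathcal C$ and its boundary values stay near the background ones}. The metric perturbation need not be small, and the topology of the interior is arbitrary. In example (\ref{example}) the function $W=2\gamma\phi$ satisfies (\ref{W}) for all $\phi$. \emph{In that model $\mathcal E\ge0$ holds with no restriction on the size of the perturbations.}

\section{The model without orbifold symmetry}

Let us finally drop the orbifold conditions. We allow any background on the circle with nonzero tension, symmetric or not. Integrating the equation for $A''$ gives the sum rule \cite{GKL}
\begin{equation}\label{sum}
\kappa\lambda=A'(-L+0)-A'(L-0)=-\kappa\oint\phi'^2dy<0 .
\end{equation}
A freely bending brane of negative tension is expected to produce a ghost \cite{PRZ,LSS}. A single brane, however, has no partner to move against, and its bending is tied to the bulk by the gravitational constraints. We therefore solve these constraints explicitly.

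Take initial data with unperturbed $g_{ij}$ and $\phi$, with $\pi=0$, and with the slice orthogonal to the brane. Let the only nonzero components of the extrinsic curvature be
\begin{gather*}
K^1{}_1=a(y)\cos px^1,\qquad K^4{}_4=-e^{3A}J'(y)\cos px^1,\\
K^4{}_1=e^{-2A}K^1{}_4=p\,e^{3A}J(y)\sin px^1 .
\end{gather*}
Here $J$ is smooth, periodic and constant near the brane. The Hamiltonian constraint holds to first order. The momentum constraints $\nabla_jK^j{}_i=\partial_iK$ hold identically for $i\ne4$. For $i=4$ they give
\begin{equation}\label{a}
(e^{-A}a)'=p^2e^{4A}J+3A'e^{2A}J' .
\end{equation}
A periodic solution exists if the right-hand side has zero integral. Near the brane $K^4{}_4=0$, while $K^4{}_1$ and $(e^{-A}a)'$ are continuous. So the junction conditions and their time derivatives are satisfied.

For these data the conserved energy of the linearized theory reduces to its kinetic part, $2M^3\int e^{-4A}(K_{ij}K^{ij}-K^2)\,d^3x\,dy$. Its average per unit three-volume is
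\begin{equation}
\varepsilon=2M^3\oint\big(p^2e^{4A}J^2+e^{-A}aJ'\big)dy=-3M^3\oint A'e^{2A}(J^2)'dy,
\end{equation}
where we integrated by parts and used (\ref{a}).

Now put $J=J_0-c$. The function $J_0$ equals $1$ near the brane and falls monotonically to zero on both sides, and the constant $c$ is fixed by the periodicity of $a$. As the support of $J_0$ shrinks to the brane, (\ref{sum}) gives
\begin{equation}
c\to\frac{3\kappa|\lambda|}{p^2\oint e^{4A}dy},\qquad \varepsilon\to\frac\lambda4(1-2c).
\end{equation}
The energy is negative for large $p$ and narrow $J_0$, and the amplitude is arbitrary. Thus \emph{on the circle the energy of the linearized theory is unbounded below, for any $N$, $Z$, $V$ and any nonzero tension}.

\section{Conclusion}

We have determined when action (\ref{action}) describes a stable flat brane in a compact extra dimension. The orbifold symmetry, adopted in \cite{SV} to simplify the analysis, is needed to exclude negative energy. At least one scalar must be odd. The precise conditions are $\phi'\ne0$, $B>0$ and positivity of problem (\ref{SL}). For a trajectory without self-intersections, the same conditions imply a nonlinear positive energy theorem.

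Example (\ref{example}) has the same field content as the model of \cite{SV} and generates the hierarchy in the same way. In place of a Planck-scale tachyon it has the mass gaps (\ref{tgap}) and (\ref{sgap}), and its energy is non-negative for perturbations of any size.

These results are classical, and the usual tuning of the four-dimensional cosmological constant is still required. We have not classified the data with $\mathcal E=0$ or studied the long-time behavior of nonlinear solutions.

\section*{Appendix: note on the spinor argument}

We first derive (\ref{witten}). In an orthonormal frame, Witten's identity \cite{Wi} states that
$$-\nabla_i\mathrm{Re}\langle\epsilon,\Gamma^{ij}\nabla^{(5)}_j\epsilon\rangle
=|\nabla^{(5)}\epsilon|^2-|\Gamma^i\nabla^{(5)}_i\epsilon|^2
+\tfrac12G_{0M}\langle\Gamma^0\epsilon,\Gamma^M\epsilon\rangle .$$
We have $\Gamma^{ij}\Gamma_j=3\Gamma^i$ and $\nabla_i\langle\epsilon,\Gamma^i\epsilon\rangle=2\,\mathrm{Re}\langle\epsilon,\Gamma^i\nabla^{(5)}_i\epsilon\rangle$. Replacing $\nabla^{(5)}$ by $\hat\nabla$ throughout therefore adds
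$$\tfrac34\kappa^2W^2|\epsilon|^2-\tfrac34\kappa\,\partial_iW\langle\epsilon,\Gamma^i\epsilon\rangle$$
to the right-hand side. With the constraints $G_{0M}=3\kappa T_{0M}$, the sum is the bulk integrand of (\ref{witten}).

On the boundary,
$$\Gamma_n\Gamma^a\hat\nabla_a=\tfrac12H+\tfrac34\kappa W\Gamma_n+\dots$$
The omitted terms are the intrinsic boundary Dirac operator, a multiple of $\Gamma_n\Gamma^0$, and a term proportional to $K_{an}=0$. The first two anticommute with $\Gamma_n$, so they have zero expectation value on an admissible spinor. Conditions (\ref{H}) now give $\frac34\kappa(\lambda+W)|\epsilon|^2$ on a brane and zero on an empty plane. This proves (\ref{witten}).

We next prove the density statement. Let $\eta\in L^2$ be orthogonal to $\mathcal S\psi$ for all admissible $\psi$ of compact support. Then $\eta$ is a weak solution of the adjoint problem. That problem is obtained by replacing $W$ with $-W$ and reversing the signs in the boundary conditions.

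These boundary conditions are elliptic, because $\Gamma_n$ is a Hermitian involution that anticommutes with the symbol of the boundary operator. Weak solutions of such a problem are smooth up to the boundary \cite{BB}. Identity (\ref{witten}) holds for the adjoint problem with $W\to-W$ in the bulk. The brane term is unchanged, since both $W$ and $\Gamma_n$ change sign.

Apply this identity to $\theta\eta$, where $\theta=1$ for $r<R$, $\theta=0$ for $r>2R$, and $|\nabla\theta|=O(1/R)$. The flux at infinity vanishes. The only negative term is $-\int|\nabla\theta|^2|\eta|^2$, which tends to zero as $R\to\infty$. Therefore
$$\big(\nabla^{(5)}_i-\tfrac\kappa4W\Gamma_i\big)\eta=0,\qquad
\big(\Gamma^M\partial_M\phi+\tfrac12W_\phi\big)\eta=0 .$$
Since $\phi'\ne0$, the second equation gives $(1+\Gamma_4)\eta=O(r^{-2})|\eta|$ in the end. The first equation reads there
$$e^A\nabla^\chi_a\eta=\tfrac12A'\Gamma_a(1+\Gamma_4)\eta+O(r^{-2})|\eta|,$$
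so $\partial_r|\eta|=O(r^{-2})|\eta|$. A nonzero solution of the first equation vanishes nowhere, and this estimate would keep $|\eta|$ bounded away from zero at infinity. That is impossible for $\eta\in L^2$. Hence $\eta=0$ and the image of $\mathcal S$ is dense.

\end{document}
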